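# Optimal rates and higher-order quenched response for random dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragičević and Hafouta proved quenched linear response, with remainder $U(\omega)|\varepsilon|^{1+a}$ and a moment bound on $U$, for operator cocycles that lose memory nonuniformly at rate $n^{-\beta}$. Their exponent satisfies $a<(\beta-1)/(\beta+1)$. We show that under the same hypotheses, with enough moments, the optimal exponent is $\min(1,\beta-1)$, attained unless $\beta=2$. This is a special case of a sharp response theorem of arbitrary order, which uses only three Banach spaces and only the memory loss of the unperturbed cocycle. We also prove higher-order regularity of equivariant densities, annealed means and the asymptotic variance for maps that expand on average, in any dimension.

## 1. Results

### 1.1 Setting

Let $\sigma$ be an invertible measure-preserving map of a probability space $(\Omega,\mathbb P)$. Let $\mathcal B_{ss}\subset\mathcal B_s\subset\mathcal B_w$ be Banach spaces with $\|\cdot\|_w\le\|\cdot\|_s\le\|\cdot\|_{ss}$. Fix $\psi\in\mathcal B_w^*$ and put $V_s=\mathcal B_s\cap\ker\psi$.

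Let $I\subset(-1,1)$ be an open interval containing $0$. For $\varepsilon\in I$, let $L_{\omega,\varepsilon}$ be linear operators, bounded on all three spaces, with $\psi\circ L_{\omega,\varepsilon}=\psi$. Write
$$L^n_{\omega,\varepsilon}=L_{\sigma^{n-1}\omega,\varepsilon}\cdots L_{\omega,\varepsilon},\qquad L_\omega=L_{\omega,0}.$$

Let $m,\beta>1$ be real. Let $C_i\in L^{p_i}$ $(0\le i\le4)$ and $A,B\in L^{p_5}$, where $0<p_i\le\infty$. We may assume that these variables are at least $1$. Consider the following hypotheses, each for all $n\ge1$ and $\varepsilon\in I$ on one set of full measure.

- **(W)** $\|L^n_{\sigma^{-n}\omega}\|_w\le C_0(\omega)$ and $\|L_{\sigma^{-1}\omega,\varepsilon}\|_w\le C_0(\omega)$.
- **(D)** $\|L^n_\omega g\|_w\le C_1(\omega)n^{-\beta}\|g\|_s$ for $g\in V_s$.
- **(T$_m$)** For integers $1\le j<m$ there are operators $D_{j,\omega}:\mathcal B_{ss}\to V_s$ of norm at most $C_3(\omega)$ such that
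$$\Big\|\Big(L_{\omega,\varepsilon}-L_\omega-\sum_{1\le j<m}\varepsilon^jD_{j,\omega}\Big)g\Big\|_s\le C_3(\omega)|\varepsilon|^m\|g\|_{ss}.$$
- **(E)** There are $h_\omega(\varepsilon)\in\mathcal B_{ss}$, measurable in $\omega$, with
$$L_{\omega,\varepsilon}h_\omega(\varepsilon)=h_{\sigma\omega}(\varepsilon),\qquad\psi(h_\omega(\varepsilon))=1,\qquad\|h_\omega(\varepsilon)\|_{ss}\le C_4(\omega).$$
- **(S)** $\|(L_{\omega,\varepsilon}-L_\omega)g\|_w\le C_2(\omega)|\varepsilon|\|g\|_s$ and $\|L_\omega^n\|_s\le A(\omega)B(\sigma^n\omega)$.

Put
$$\frac1q=\frac1{p_1}+\frac1{p_3}+\frac1{p_4},\qquad \hat h_\omega=\sum_{n\ge0}L^n_{\sigma^{-n}\omega}D_{1,\sigma^{-n-1}\omega}\,h_{\sigma^{-n-1}\omega}(0).$$

### 1.2 Previously known results

Dragičević and Hafouta [1, Theorem 1] assume (T$_2$), (E) and (S), together with (W) and (D) for every perturbed cocycle $L^n_{\omega,\varepsilon}$. They also require a number $\kappa$ with $3/\min(p_1,\dots,p_4)<\kappa<\beta-1$. They obtain
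$$\|h_\omega(\varepsilon)-h_\omega(0)-\varepsilon\hat h_\omega\|_w\le U(\omega)|\varepsilon|^{1+a}\tag{1}$$
with $a=a_{\rm DH}$ and $U\in L^{s_{\rm DH}}$, where $\delta>0$ is arbitrary and
$$a_{\rm DH}=\frac{\beta-1-\kappa}{\beta+1-\kappa+1/s_{\rm DH}+\delta},\qquad \frac1{s_{\rm DH}}=\frac1{p_0}+\frac1{p_1}+\frac2{p_5}+\frac1{p_4}+\frac1{\min(p_2,p_3)}.$$
They apply this to expanding circle maps and to certain full-branch torus maps. For these they also prove first-order differentiability of annealed means and of the variance.

To my knowledge, this is the best quantitative result under nonuniform memory loss. The earlier result of Dragičević, Giulietti and Sedro [2] has a tempered constant and holds along sequences $\varepsilon_k\to0$.

Higher-order response is known for deterministic or annealed operators [3, 4, 5] and for cocycles with uniform exponential memory loss [6, 7]. These theories use a chain of spaces whose length grows with the order. The recent paper [8] lets the base map depend on $\varepsilon$, and also assumes uniform exponential memory loss.

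### 1.3 The main theorem

Put $\rho_b(\varepsilon)=|\varepsilon|^b$ if $b\notin\mathbb N$, and $\rho_b(\varepsilon)=|\varepsilon|^b\log(e/|\varepsilon|)$ if $b\in\mathbb N$.

**Theorem A.** *Assume (W), (D), (T$_m$) and (E). Set*
$$b=\min(m,\beta),\qquad \frac1p=\frac1q+\frac{2(m-1)}{p_0}.$$
*Suppose that either*

*(a) $\beta>m\max(1,1/p)$, or*

*(b) $\beta<m$ and $p>1$.*

*Then there are $U\in L^p$ and measurable $h^{(j)}_\omega\in\mathcal B_w$, $1\le j<b$, with $\|h_\omega^{(j)}\|_w\le U(\omega)$ and $h^{(1)}_\omega=\hat h_\omega$, such that almost surely, for all $\varepsilon\in I\setminus\{0\}$,*
$$\Big\|h_\omega(\varepsilon)-h_\omega(0)-\sum_{1\le j<b}\varepsilon^jh_\omega^{(j)}\Big\|_w\le U(\omega)\rho_b(\varepsilon).\tag{2}$$

*(c) In case (a), suppose also that $m$ is an integer and that (S) holds with any $p_2,p_5>0$. Then for each $p'<p$ the right side of (2) can be replaced by $U'(\omega)|\varepsilon|^m$ with $U'\in L^{p'}$.*

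Note that (T$_m$) implies (T$_{m'}$) for $1<m'<m$, after multiplying $C_3$ by a constant. So $m$ may always be lowered.

If $p_0=\infty$, as for transfer operators on $\mathcal B_w=L^1$, then $p=q$ at every order. If $\varphi_\omega\in\mathcal B_w^*$ is a measurable family with $\|\varphi_\omega\|U(\omega)$ integrable, then integrating (2) gives an annealed expansion of the same order.

**Corollary B.** *Assume the hypotheses of [1, Theorem 1], and let $1/p=1/q+2/p_0$.*

*(i) If $p>1$, then (1) holds as follows.*

| Memory loss | Exponent | Moments of $U$ |
|---|---|---|
| $1<\beta<2$ | $a=\beta-1$ | $L^p$ |
| $\beta=2$ | any $a<1$ | $L^p$ |
| $\beta>2$ | $a=1$ | $L^{p'}$, any $p'<p$ |

*In each row, no larger exponent is valid in general.*

*(ii) For any $p>0$, the conclusion of the last row holds once $\beta>2\max(1,1/p)$.*

*(iii) If $p_5\le2p_0$, then $p\ge s_{\rm DH}$. In that case, for all parameters allowed in [1], (1) holds with some $a>a_{\rm DH}$ and $U\in L^{s_{\rm DH}}$.*

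The condition $p_5\le2p_0$ holds in the applications in [1, §5.1]. Without it, $p$ may be smaller than $s_{\rm DH}$, although always $p\ge s_{\rm DH}/2$. I do not claim that $p$ is optimal. The rates are optimal within the abstract setting, as the next result shows.

**Theorem C.** *There are deterministic examples, satisfying (W) and (D) for all perturbed cocycles as well as (E), with the following properties.*

1. *For each $\beta>1$: (S) and every (T$_m$) hold, and the remainder of order $\beta$ is at least $c\rho_\beta(\varepsilon)$ near $0$.*
2. *For each $m>1$: (S) and (T$_m$) hold, $\beta$ is arbitrary, and the remainder is $|\varepsilon|^m$.*
3. *For each integer $m\ge2$: (T$_m$) holds, $\beta$ is arbitrary, and the remainder is at least $c\rho_m(\varepsilon)$ near $0$. So (S) cannot be dropped from part (c).*

### 1.4 Maps that expand on average

Let $M$ be a closed connected Riemannian manifold of dimension $d$ and volume $1$. Let $J$ be a compact interval and $r\ge1$ an integer. Let $(\Omega,\mathbb P,\sigma)$ be the shift of a stationary process $(\xi_n)_{n\in\mathbb Z}$.

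Let $T_\omega:J\times M\to M$ be a measurable family of $C^{r+1}$ maps, with each $T_\omega(\varepsilon,\cdot)$ a local diffeomorphism. Let $L_{\omega,\varepsilon}$ be its transfer operator. Suppose that
$$\|T_\omega\|_{C^{r+1}}\le\mathcal A(\omega),\qquad\|(D_xT_\omega)^{-1}\|\le\lambda(\omega),$$
where $\mathcal A$ and $\lambda$ depend only on $\xi_0$. Put $\Lambda_n=\prod_{0\le i<n}\lambda\circ\sigma^i$. Assume, for some $0<\bar p<\infty$:

- **(X)** $\mathcal A\in L^{\bar p}$, and $\sup_{n\ge1}n^N\|\Lambda_n\|_{L^{\bar p}}<\infty$ for every $N$.
- **(M)** The mixing coefficients of $(\xi_n)$ satisfy either $\phi(n)\to0$, or $\alpha(n)=O(n^{-N})$ for every $N$.

**Theorem D.** *There are a constant $K=K(r,d)$ and equivariant probability densities $h_\omega(\varepsilon,\cdot)$ such that, for every $0<t<r$,*
$$\|h_\omega\|_{C^t(J\times M)}\in L^{\bar p/K}.$$
*Suppose also that $\bar p\ge K$ and that $f_\omega\in C^r(M)$ is measurable with $\|f_\omega\|_{C^r}\in L^{\bar p}$. Put $\bar f_\omega=f_\omega-\int f_\omega h_\omega$. Then the annealed mean $\mathbb E\int f_\omega h_\omega$ and the Green–Kubo variance*
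$$\Sigma^2(\varepsilon)=\mathbb E\int\bar f_\omega^2h_\omega+2\sum_{n\ge1}\mathbb E\int\bar f_{\sigma^n\omega}L^n_{\omega,\varepsilon}(\bar f_\omega h_\omega)$$
*belong to $C^t(J)$ for every $t<r$.*

The condition on $\Lambda_n$ holds for an i.i.d. process with $\mathbb E\lambda^{\bar p}<1$, which allows contraction. Under (M), it also holds if $\lambda\le1$ and $\mathbb P(\lambda<1)>0$; see Section 6.

The circle maps of [1, §5.1] satisfy these assumptions with $r=4$, because their upper $\psi$-mixing coefficient dominates $\phi$. For them, Theorem D raises the regularity from first order to every order below $4$. It gives a moment exponent linear in $\bar p$, where [1] has one below $\sqrt{\bar p}/82$. It also removes the restriction on the dimension discussed there.

## 2. Two lemmas

The proof of Theorem A treats the response identity as an equation for the function $\varepsilon\mapsto h_\omega(\varepsilon)$. An interpolation inequality bounds the smoothness of this function by a power less than one of itself, and this closes the estimate.

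It suffices to work on some $[-\delta_0,\delta_0]\subset I$. Outside that interval, (2) follows from (E) and the bounds on the coefficients. After rescaling, the parameter set is $[-1,1]$.

We work on a $\sigma$-invariant set of full measure, which we shrink finitely many times. The letter $c$ denotes constants independent of $\omega$, $n$, $\varepsilon$ and all scales. For $X_n\ge0$ we use
$$\Big\|\sum_{n\ge1}n^{-\gamma}X_n\Big\|_{L^u}\le c\sup_n\|X_n\|_{L^u}\qquad\text{if }\gamma>\max(1,1/u).\tag{3}$$
This follows from Minkowski's inequality if $u\ge1$, and from subadditivity of $x^u$ if $u<1$.

### Polynomial approximation

Let $k=\lfloor m\rfloor$. Let $F$ be a bounded map from $[-1,1]$ to a normed space, and let $0<\delta\le1$. Let $\Pi_\delta F$ be the polynomial of degree at most $k$ interpolating $F$ at $0,\delta/k,\dots,\delta$. Put
$$\operatorname{osc}_\delta F=\sup_{|\varepsilon|\le\delta}\|F(\varepsilon)-\Pi_\delta F(\varepsilon)\|.$$
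By Lagrange's formula,
$$\|\text{coefficient of }\varepsilon^i\text{ in }\Pi_\delta F\|\le c\,\delta^{-i}\sup_{|\varepsilon|\le\delta}\|F(\varepsilon)\|.\tag{4}$$
Hence $\operatorname{osc}_\delta F\le c\sup_{[-\delta,\delta]}\|F-P\|$ for every polynomial $P$ of degree at most $k$.

Call $\delta$ *dyadic* if $\delta\in\{1,\frac12,\frac14,\dots\}$. The first lemma is a version of the classical Campanato description of Hölder–Zygmund regularity.

**Lemma 1.** *Let $0<\gamma<k+1$ and $\sup\|F\|\le N$.*

*(i) Let $\delta$ be dyadic, and suppose $\operatorname{osc}_{\delta'}F\le N\delta'^\gamma$ for all dyadic $\delta'\ge\delta$. If $j\in\mathbb N$ and $\gamma+j<k+1$, then $\operatorname{osc}_\delta(\varepsilon^jF)\le cN\delta^{\gamma+j}$.*

*(ii) Suppose the space is complete and $\operatorname{osc}_\delta F\le N\delta^\gamma$ for all dyadic $\delta$. Then there are $F^{(i)}$, $0\le i<\gamma$, with $F^{(0)}=F(0)$, $\|F^{(i)}\|\le cN$ and*
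$$\Big\|F(\varepsilon)-\sum_{i<\gamma}\varepsilon^iF^{(i)}\Big\|\le cN\rho_\gamma(\varepsilon).$$

*Proof.* Write $\Pi_\delta F=\sum_i\pi_i(\delta)\varepsilon^i$. Since $\Pi_\delta F-\Pi_{2\delta}F=\Pi_\delta(F-\Pi_{2\delta}F)$, estimate (4) gives
$$\|\pi_i(1)\|\le cN,\qquad\|\pi_i(\delta)-\pi_i(2\delta)\|\le cN\delta^{\gamma-i}.$$
Sum over the scales between $\delta$ and $1$. This gives $\|\pi_i(\delta)\|\le cN\delta^{\gamma-i}$ for $i>\gamma$, and $\|\pi_i(\delta)\|\le cN\log(e/\delta)$ for $i=\gamma$.

For (i), approximate $\varepsilon^jF$ by $\sum_{i+j\le k}\pi_i(\delta)\varepsilon^{i+j}$. The omitted indices satisfy $i\ge k+1-j>\gamma$. So the error on $[-\delta,\delta]$ is at most $cN\delta^{\gamma+j}$.

For (ii), if $i<\gamma$, then $\pi_i(\delta)$ converges to some $F^{(i)}$ with error at most $cN\delta^{\gamma-i}$. Given $\varepsilon\ne0$, take the dyadic $\delta$ with $\delta/2<|\varepsilon|\le\delta$. Replace $F(\varepsilon)$ by $\Pi_\delta F(\varepsilon)$ and use the bounds on the coefficients. ∎

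### An interpolation inequality

Write
$$\omega_n=\sigma^{-n}\omega,\qquad S_n=L^{n-1}_{\sigma\omega_n},\qquad Z=C_0\circ\sigma,\qquad Y=(C_1\circ\sigma)\,C_3C_4\in L^q.$$
Then $\|L_{\omega,\varepsilon}\|_w\le Z(\omega)$. For $n\ge1$ and $g\in V_s$,
$$\|S_n\|_w\le C_0(\omega),\qquad\|S_ng\|_w\le c\,C_1(\sigma\omega_n)n^{-\beta}\|g\|_s.\tag{5}$$

The next lemma is an inequality of Landau–Kolmogorov type in the parameter.

**Lemma 2.** *Let $1\le j<m$, $v\in\mathcal B_{ss}$ and $0<\eta\le1$. Then $D_{j,\omega}v=x+y$, where $y\in V_s$ and*
$$\|x\|_w\le c\eta^{-j}\sup_{|\varepsilon|\le\eta}\|(L_{\omega,\varepsilon}-L_\omega)v\|_w,\qquad\|y\|_s\le c\eta^{m-j}C_3(\omega)\|v\|_{ss}.\tag{6}$$
*Let $P,Q>0$ satisfy*
$$P\ge C_0(\omega)Z(\omega_n)\|v\|_w,\qquad Q\ge n^{-\beta}C_1(\sigma\omega_n)C_3(\omega_n)\|v\|_{ss}.$$
*Then*
$$\|S_nD_{j,\omega_n}v\|_w\le cP^{1-\tau}Q^\tau\qquad\text{for all }\tau\in[j/m,1].\tag{7}$$

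*Proof.* Put $G(\varepsilon)=(L_{\omega,\varepsilon}-L_\omega)v\in V_s$. Let $x$ be the coefficient of $\varepsilon^j$ in $\Pi_\eta G$. The operator $\Pi_\eta$ reproduces the Taylor polynomial in (T$_m$). Applying (4) to $G$ and to its Taylor remainder gives (6).

By (5), and (6) at $\omega_n$,
$$\|S_nD_{j,\omega_n}v\|_w\le c(\eta^{-j}P+\eta^{m-j}Q).$$
If $P\le Q$, take $\eta=(P/Q)^{1/m}$. This gives the bound $cP^{1-j/m}Q^{j/m}\le cP^{1-\tau}Q^\tau$. If $P>Q$, use the direct bound $cQ$ from (5). ∎

## 3. Proof of Theorem A in cases (a) and (b)

**Step 1: the response identity.** In both cases $\beta>\max(1,1/p)$ and $p\le q$. So by (3),
$$Y_*(\omega):=\sum_{n\ge1}n^{-\beta}Y(\omega_n)\in L^p.$$
The difference $u_\omega=h_\omega(\varepsilon)-h_\omega(0)$ lies in $V_s$ and satisfies
$$u_\omega=(L_{\omega_1,\varepsilon}-L_{\omega_1})h_{\omega_1}(\varepsilon)+L_{\omega_1}u_{\omega_1}.$$
Iterate this relation. The last term after $n$ steps has weak norm at most $2n^{-\beta}(C_1C_4)(\omega_n)$, which tends to $0$ almost surely by (3). Therefore
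$$h_\omega(\varepsilon)-h_\omega(0)=\sum_{n\ge1}S_n(L_{\omega_n,\varepsilon}-L_{\omega_n})h_{\omega_n}(\varepsilon).$$
Inserting (T$_m$) gives
$$h_\omega(\varepsilon)=h_\omega(0)+\sum_{1\le j<b}\varepsilon^jF_{j,\omega}(\varepsilon)+R_\omega(\varepsilon),\qquad F_{j,\omega}(\varepsilon)=\sum_{n\ge1}S_nD_{j,\omega_n}h_{\omega_n}(\varepsilon).\tag{8}$$
Here $R_\omega(\varepsilon)=\sum_nS_ng_n$, with $g_n\in V_s$ and $\|g_n\|_s\le c(C_3C_4)(\omega_n)|\varepsilon|^b$. By (5),
$$\|F_{j,\omega}(\varepsilon)\|_w\le cY_*(\omega),\qquad\|R_\omega(\varepsilon)\|_w\le cY_*(\omega)|\varepsilon|^b.\tag{9}$$

**Step 2: an estimate that improves itself.** Oscillations are measured in $\mathcal B_w$. Fix a dyadic $\delta_*$. Say that a positive measurable function $X$ is *admissible* if
$$\operatorname{osc}_\delta h_\omega\le X(\omega)\delta^b\qquad\text{for all }\omega\text{ and all dyadic }\delta\ge\delta_*.$$
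Let $X$ be admissible, let $\delta\ge\delta_*$ be dyadic, and let $|\varepsilon|\le\delta$. By linearity,
$$(F_{j,\omega}-\Pi_\delta F_{j,\omega})(\varepsilon)=\sum_nS_nD_{j,\omega_n}v_n,\qquad v_n=(h_{\omega_n}-\Pi_\delta h_{\omega_n})(\varepsilon).\tag{10}$$
We have $\|v_n\|_w\le X(\omega_n)\delta^b$ and $\|v_n\|_{ss}\le cC_4(\omega_n)$. Put $W_\tau X=(ZX)^{1-\tau}Y^\tau$. For any choice of $\tau_n\in[j/m,1]$, Lemma 2 gives
$$\operatorname{osc}_\delta F_{j,\omega}\le c\sum_n\big(C_0(\omega)\delta^b\big)^{1-\tau_n}n^{-\beta\tau_n}(W_{\tau_n}X)(\omega_n).\tag{11}$$
We deduce a bound of the form
$$\operatorname{osc}_\delta F_{j,\omega}\le c\,\delta^{b-j}(\mathcal T_jX)(\omega).\tag{12}$$

In case (a), and for $j\ge2$ in case (b), take $\tau_n=j/b$. Then (12) holds with
$$(\mathcal T_jX)(\omega)=C_0(\omega)^{1-j/b}\sum_nn^{-\beta j/b}(W_{j/b}X)(\omega_n).$$
In these cases $\beta j/b>\max(1,1/p)$.

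It remains to treat $j=1$ in case (b), where $b=\beta<m$. For $f\ge0$ let $\mathsf Mf(\omega)=\sup_{N\ge1}N^{-1}\sum_{n=1}^Nf(\omega_n)$. Summing over dyadic blocks gives
$$\sum_{n\le N}n^{-\beta/m}f(\omega_n)\le cN^{1-\beta/m}\mathsf Mf(\omega),\qquad\sum_{n>N}n^{-\beta}f(\omega_n)\le cN^{1-\beta}\mathsf Mf(\omega).$$
In (11), take $\tau_n=1/m$ for $n\le1/\delta$ and $\tau_n=1$ for $n>1/\delta$. Both parts then carry the factor $\delta^{\beta-1}$. So (12) holds with
$$\mathcal T_1X=C_0^{1-1/m}\,\mathsf M(W_{1/m}X)+\mathsf MY.$$

Now apply Lemma 1(i) to $F_{j,\omega}$ with $\gamma=b-j$, and use (8) and (9). We obtain a constant $c_*\ge1$, independent of $\delta_*$ and $X$, such that
$$X\text{ admissible}\quad\Longrightarrow\quad\Phi X:=c_*\Big(C_4+Y_*+\sum_{1\le j<b}\mathcal T_jX\Big)\text{ admissible}.\tag{13}$$

**Step 3: $\Phi$ has a fixed point in $L^p$.** For $\tau\in[1/m,1]$ we have $(1-\tau)/\tau\le m-1$. By the definition of $p$, this gives
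$$(1-\tau)\Big(\frac2{p_0}+\frac1p\Big)+\frac\tau q\le\frac1p.\tag{14}$$
Use Hölder's inequality with (14), the invariance of $\mathbb P$, and (3). In case (b), use also that $\mathsf M$ is bounded on $L^u$ for $u>1$, by the maximal ergodic theorem. The result is
$$\|\Phi X\|_{L^p}\le c\,(1+\|X\|_{L^p})^{1-1/m}.$$
Hence the iterates $\Phi^i(0)$ are bounded in $L^p$. The map $\Phi$ is monotone and commutes with increasing limits. So these iterates increase to some $U\in L^p$ with $\Phi U=U$ and $U\ge C_4$. This $U$ does not depend on $\delta_*$.

**Step 4: $U$ is admissible.** Since $\operatorname{osc}_\delta h_\omega\le cC_4(\omega)$, the function $\mu U$ is admissible for some constant $\mu=\mu(\delta_*)\ge1$. All powers of $X$ in $\Phi X$ are at most $1-1/m$, so
$$\Phi(\mu U)\le\mu^{1-1/m}\Phi U=\mu^{1-1/m}U.$$
By (13), $\mu^{1-1/m}U$ is admissible. Iterating shows that $U$ is admissible. As $\delta_*$ was arbitrary,
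$$\operatorname{osc}_\delta h_\omega\le U(\omega)\delta^b\qquad\text{for all dyadic }\delta.\tag{15}$$

Lemma 1(ii) now gives (2) and the bounds on the coefficients, with $cU$ in place of $U$. The coefficients are measurable, being limits of finite linear combinations of values of $h_\omega$.

Finally, (12) with $X=U$ and Lemma 1(ii) show that $F_{1,\omega}$ is continuous at $0$. By (8) and (9), $h_\omega^{(1)}=F_{1,\omega}(0)=\hat h_\omega$. ∎

## 4. Removing the logarithm

### Proof of Theorem A(c)

Here $b=k=m$. Fix a small $\theta\in(0,1/m)$. For $0<t\le1$, use Peetre's functional
$$K_t(v)=\inf_{g\in\mathcal B_s}\big(\|v-g\|_w+t\|g\|_s\big),\qquad\|v\|_\theta=\sup_{0<t\le1}t^{-\theta}K_t(v).$$
Each $K_t$ is a norm with $K_t\le K_1=\|\cdot\|_w$. Thus $\|\cdot\|_\theta$ dominates $\|\cdot\|_w$, and it is subadditive along series that converge in $\mathcal B_w$.

**Step 1: (15) holds in the norm $\|\cdot\|_\theta$.** By (S), $\|S_n\|_s\le H_n:=A(\sigma\omega_n)B(\omega)$. So for $g\in V_s$,
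$$K_t(S_ng)\le\min\{cC_1(\sigma\omega_n)n^{-\beta},\,tH_n\}\|g\|_s\le c\,(tH_nn^\beta)^{m\theta}C_1(\sigma\omega_n)n^{-\beta}\|g\|_s.\tag{16}$$
Repeat the proof of (7) with $K_t$ on the left and with (16) in place of the second bound in (5). This replaces $Q$ by $(tH_nn^\beta)^{m\theta}Q$. Taking $\tau=j/m$ and using $t^{j\theta}\le t^\theta$, we get
$$\|S_nD_{j,\omega_n}v\|_\theta\le c\,(H_nn^\beta)^{m\theta}P^{1-j/m}Q^{j/m}.\tag{17}$$
Define
$$U_1(\omega)=\sum_{j=1}^m\sum_{n\ge1}H_n^{m\theta}\,n^{m\theta\beta-\beta/m}\,C_0(\omega)^{1-j/m}(W_{j/m}U)(\omega_n).$$
The inequality in (a) is strict. So for small $\theta$, (3) and (14) give $U_1\in L^{u}$ with $1/u=1/p+O(\theta)$.

Write $\operatorname{osc}^\theta$ for oscillation in the norm $\|\cdot\|_\theta$. By (10), (15) and (17),
$$\operatorname{osc}^\theta_\delta F_{j,\omega}\le cU_1(\omega)\delta^{m-j}.$$
By (16) and the term $j=m$ of $U_1$, we also have $\|F_{j,\omega}(\varepsilon)\|_\theta\le cU_1(\omega)$ and $\|R_\omega(\varepsilon)\|_\theta\le cU_1(\omega)|\varepsilon|^m$. Lemma 1(i) and (8) give
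$$\operatorname{osc}^\theta_\delta h_\omega\le cU_1(\omega)\delta^m.\tag{18}$$

**Step 2: $F_{j,\omega}$ has regularity strictly greater than $m-j$.** For $|\varepsilon|\le\eta\le1$,
$$\|(L_{\omega,\varepsilon}-L_\omega)v\|_w\le2Z(\omega)(C_2(\omega)\eta)^\theta\|v\|_\theta.\tag{19}$$
If $C_2\eta>1$, this follows from (W). Otherwise, (W) and (S) bound the left side by $2ZK_{C_2\eta}(v)$, which again gives (19).

Let $v_n$ be as in (10). By (5), (6), (18) and (19),
$$\|S_nD_{j,\omega_n}v_n\|_w\le c\min\{Q,\ \eta^{\theta-j}P'+\eta^{m-j}Q\},$$
where $P'=C_0(\omega)(ZC_2^\theta U_1)(\omega_n)\delta^m$ and $Q=n^{-\beta}Y(\omega_n)$. If $P'\le Q$, take $\eta=(P'/Q)^{1/(m-\theta)}$. Otherwise use the bound $cQ$. In both cases,
$$\|S_nD_{j,\omega_n}v_n\|_w\le cP'^{\,1-\tau_j}Q^{\tau_j},\qquad\tau_j=\frac{j-\theta}{m-\theta}.$$
Hence $\operatorname{osc}_\delta F_{j,\omega}\le cU_2(\omega)\delta^{\gamma_j}$, where
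$$\gamma_j=\frac{m(m-j)}{m-\theta}\in(m-j,\,m-j+1)$$
and
$$U_2(\omega)=Y_*(\omega)+\sum_{1\le j<m}\sum_nn^{-\beta\tau_j}C_0(\omega)^{1-\tau_j}\big(W_{\tau_j}(C_2^\theta U_1)\big)(\omega_n).$$
Since $\tau_j=j/m+O(\theta)$, Hölder's inequality, (14) and (3) give $U_2\in L^{p'}$ for sufficiently small $\theta$.

By Lemma 1(ii), $F_{j,\omega}$ is a polynomial of degree at most $m-j$ with coefficients $O(U_2)$, plus $O(U_2|\varepsilon|^{\gamma_j})$. By (8), $h_\omega(\varepsilon)$ is then a polynomial of degree less than $m$, plus $O(U_2|\varepsilon|^m)$. This polynomial is the one in (2), because both remainders are $o(|\varepsilon|^{m-1})$. ∎

### Proof of Corollary B

The first row of (i) is Theorem A(b) with $m=2$. The second is Theorem A(a) with $m=1+a$. The third row and (ii) are Theorem A(c) with $m=2$. Optimality follows from parts 1 and 2 of Theorem C.

For (iii), the condition $p_5\le2p_0$ gives $1/s_{\rm DH}\ge1/p$. For $0<a<1$, put $1/p(a)=1/q+2a/p_0$, so that $p(a)\ge p$. Theorem A(a) with $m=1+a$ gives (1) with $U\in L^{p(a)}$, provided that
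$$\beta>(1+a)\max(1,1/p(a)).\tag{20}$$
The hypotheses of [1] give $\kappa>1/q$. So for $a=a_{\rm DH}$,
$$(1-a)\beta=1+a+(1-a)\kappa+\frac a{s_{\rm DH}}+a\delta>1+\frac1{p(a)}.$$
Since $1/(1-a)>1+a$, (20) holds at $a_{\rm DH}$. By continuity it holds for some larger $a$. ∎

## 5. Proof of Theorem C

Let $t_l=2^{-l}$ for $l\ge1$. In each example $\psi$ is the first coordinate, and the norm on a direct sum is the sum of the norms.

**Part 1.** Let $\mathcal B_w=\mathbb R\oplus\ell^1(\mathbb N,\mathbb C)$. Let $\mathcal B_s=\mathcal B_{ss}$ have norm $|x|+\sup_lt_l^{-\beta}|z_l|$. Define
$$L_\varepsilon(x,z)=\Big(x,\Big(\frac{z_l+\varepsilon xt_l^\beta}{1+t_l+\mathrm i\varepsilon}\Big)_l\Big),\qquad h(\varepsilon)=\Big(1,\Big(\frac{\varepsilon t_l^\beta}{t_l+\mathrm i\varepsilon}\Big)_l\Big).$$
Then $L_\varepsilon h(\varepsilon)=h(\varepsilon)$ and $\|h(\varepsilon)\|_{ss}\le2$.

On $\ker\psi$, the operator $L_\varepsilon$ has norm at most $1$ in both norms. Splitting off the multiple of $h(\varepsilon)$ shows that its powers are uniformly bounded. Condition (D) holds for every $\varepsilon$, because $\sum_lt_l^\beta(1+t_l)^{-n}\le cn^{-\beta}$. The map $\varepsilon\mapsto L_\varepsilon$ is smooth in the operator norm of $\mathcal B_s$, with bounded derivatives. This gives (S) and every (T$_m$).

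Let $N=\lceil\beta\rceil$. The polynomial in (2) must be, coordinate by coordinate, the Taylor polynomial of degree $N-1$. Summing the geometric series shows that, for $0<|\varepsilon|\le\frac12$, the remainder has weak norm
$$\sum_l\frac{|\varepsilon|^Nt_l^{\beta-N}}{|1+\mathrm i\varepsilon/t_l|}\ \ge\ \frac{|\varepsilon|^N}{\sqrt2}\sum_{t_l\ge|\varepsilon|}t_l^{\beta-N}\ \ge\ c\rho_\beta(\varepsilon).$$

**Part 2.** Take all three spaces to be $\mathbb R^2$, and let $L_\varepsilon(x,z)=(x,|\varepsilon|^mx)$. Then $h(\varepsilon)=(1,|\varepsilon|^m)$.

**Part 3.** Use triples $(x,z,y)$ with $x,y\in\mathbb R$ and $z$ a real sequence. Set
$$\|\cdot\|_w=\|\cdot\|_s=|x|+\sum_lt_l^m|z_l|+|y|,\qquad\|\cdot\|_{ss}=|x|+\sup_l|z_l|+|y|.$$
Put $\chi_l(\varepsilon)=(\varepsilon/t_l)\mathbf 1_{\{|\varepsilon|\le t_l\}}$ and
$$L_\varepsilon(x,z,y)=\Big(x,\ \big(x\chi_l(\varepsilon)^{m-1}\big)_l,\ \sum_lt_l^m\chi_l(\varepsilon)z_l\Big).$$
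These operators are uniformly bounded on each space. We have $L_\varepsilon^2=0$ on $\ker\psi$, and $L_\varepsilon^3=L_\varepsilon^2$. This gives (W), and (D) for every $\beta$.

Deleting the indicators yields a polynomial in $\varepsilon$ of degree $m-1$. Its nonconstant coefficients are bounded operators from $\mathcal B_{ss}$ to $V_s$. The error has norm at most
$$|x||\varepsilon|^{m-1}\sum_{t_l<|\varepsilon|}t_l+\|z\|_\infty|\varepsilon|\sum_{t_l<|\varepsilon|}t_l^{m-1}\le c|\varepsilon|^m\|(x,z,y)\|_{ss}.$$
So (T$_m$) holds. The fixed point is
$$h(\varepsilon)=\big(1,\ (\chi_l(\varepsilon)^{m-1})_l,\ \varepsilon^m\,\#\{l:t_l\ge|\varepsilon|\}\big).$$
It is bounded in $\mathcal B_{ss}$, and its last coordinate has size $|\varepsilon|^m\log(1/|\varepsilon|)$. ∎

## 6. Proof of Theorem D

Here memory loss turns out to be faster than any power. We can therefore interpolate directly between decay and polynomial growth of derivatives. Notation in this section is independent of Sections 2–5.

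Call a sequence of random variables $X_n\ge0$ *tame* if $\|X_n\|_{L^{\bar p/K}}$ is finite and grows at most polynomially, for some $K$ depending only on $r$ and $d$. Call it *rapid* if these norms also decay faster than every power. We use the same terms for multi-indexed families, with $n$ replaced by the sum of the indices.

Hölder's inequality and (3) give the following rules.

- A product of two tame families is tame, and a tame family times a rapid one is rapid.
- Both properties survive shifts, and sums of polynomially many terms with uniform bounds.
- The sum of a rapid family lies in $L^{\bar p/K}$.
- If $X_n$ is rapid and $X'_n$ is tame with the same $K$, then $X_n^{1-\theta}X_n'^{\,\theta}$ is rapid with that $K$, for every $\theta\in(0,1)$.

The number of times we enlarge $K$ depends only on $r$ and $d$.

**Lemma 3.** *Let $\vartheta_\ell\in[0,1]$ depend only on $\xi_0,\dots,\xi_{\ell-1}$, and suppose $\vartheta:=\sup_\ell\mathbb E\vartheta_\ell<1$. Under (M), $\mathbb E\prod_{0\le i<\ell}\vartheta_\ell\circ\sigma^{i\ell}=O(\ell^{-N})$ for every $N$.*

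*Proof.* Let $X,X'\in[0,1]$ depend on a past and a future separated by at least $\ell$. Integrating the definitions of $\phi$ and $\alpha$ over level sets gives
$$\mathbb E[XX']\le\mathbb EX\,(\mathbb EX'+\phi(\ell)),\qquad\mathbb E[XX']\le\mathbb EX\,\mathbb EX'+\alpha(\ell).$$
Keep only the factors with even $i$, and apply these bounds repeatedly. The expectation is at most $(\vartheta+\phi(\ell))^{\lceil\ell/2\rceil}$, and also at most $\vartheta^{\lceil\ell/2\rceil}+\ell\alpha(\ell)$. ∎

Taking $\vartheta_\ell=\lambda$ and $\ell=\lfloor\sqrt n\rfloor$ proves the claim about $\lambda\le1$ made after Theorem D.

**Step 1: derivatives grow at most polynomially.** In this section $L_\omega$ acts on functions $g(\varepsilon,x)$, by applying $L_{\omega,\varepsilon}$ for each $\varepsilon$. Each map is a finite covering. So locally
$$L_\omega g=\sum_yw_y\cdot g(\varepsilon,y(\varepsilon,x)),\qquad w_y=|\det D_xy|,$$
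where $y$ runs over the inverse branches.

We have $\|D_xy\|\le\lambda$. Implicit differentiation bounds the derivatives of $y$ of orders $1,\dots,r+1$ by a polynomial in $\mathcal A+\lambda$. The same holds for the derivatives of $\log w_y$ of orders $1,\dots,r$, since the derivative of $\log|\det D_xT|$ is a trace involving $(D_xT)^{-1}$.

For $i+j\le r$, let $g_{ij}=|\nabla_x^i\partial_\varepsilon^jg|$, using the operator norm on multilinear forms. Write $(i',j')\prec(i,j)$ if $j'\le j$, $i'+j'\le i+j$ and $(i',j')\ne(i,j)$. The chain and product rules give, pointwise,
$$(L_\omega g)_{ij}\le\lambda^iL_\omega(g_{ij})+\Xi\sum_{(i',j')\prec(i,j)}L_\omega(g_{i'j'}).\tag{21}$$
Here $\Xi=c(1+\mathcal A+\lambda)^{c_r}$, with $c_r$ depending only on $r$.

This is a triangular system of size at most $R=(r+1)^2$. Since $L_\omega$ is positive, iterating (21) multiplies the corresponding triangular matrices. Each entry of an $n$-fold product is a sum of at most $c(n+1)^R$ terms. Each term is a product of at most $R$ shifts of $\Xi$ and at most $R+1$ shifts of variables $\Lambda_l^i$ with $i\le r$. By (X), there is therefore a tame $H_n\ge1$ with
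$$(L^n_\omega g)_{ij}\le H_n\sum_{(i',j')\preceq(i,j)}L^n_\omega(g_{i'j'}).$$

In particular, $|\nabla\log L^n_\omega1|\le H_n$. For each $\varepsilon$, the function $L_\omega^n1$ is thus at least $e^{-1}$ times its maximum on a ball of radius $1/H_n$. Its integral is $1$, so $L_\omega^n1\le cH_n^d$. Consequently there is a tame $G_n$ with
$$\|L^n_\omega\|_{C^r(J\times M)}+\|L^n_\omega\|_{C^0(J\times M)}+\sup_\varepsilon\|L^n_{\omega,\varepsilon}\|_{C^1(M)}\le G_n(\omega).\tag{22}$$

**Step 2: memory loss.** We use a coupling of log-Lipschitz densities. Stenlund and Sulku [9] used such a coupling for circle maps that expand on average. Fix $\varepsilon$; all bounds below are independent of it.

By (21), if $g>0$ and $|\nabla\log g|\le a$, then
$$|\nabla\log L_\omega^\ell g|\le\Lambda_\ell a+Q_\ell,\qquad Q_\ell=\sum_{0\le i<\ell}(\Xi\circ\sigma^i)(\Lambda_{\ell-1-i}\circ\sigma^{i+1}).$$
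By (X), the $Q_\ell$ are bounded in $L^{\bar p/K}$, and hence tight. So
$$\vartheta_\ell=1-\exp\big(-(1+Q_\ell)\operatorname{diam}M\big)$$
satisfies the hypotheses of Lemma 3.

Let $0\ne g\in C^1(M)$ have integral $0$. Put
$$\eta=\Lambda_\ell\|g\|_{C^1},\qquad g^\pm=\tfrac12\big(\sqrt{g^2+\eta^2}\pm g\big).$$
Then $g=g^+-g^-$ and $|\nabla\log g^\pm|\le1/\Lambda_\ell$. Both functions have the same integral $\mu\le\frac12(\|g\|_{L^1(M)}+\eta)$. It follows that $L_\omega^\ell g^\pm\ge(1-\vartheta_\ell)\mu$. Subtracting this common constant gives
$$\|L_\omega^\ell g\|_{L^1(M)}\le2\vartheta_\ell\mu\le\vartheta_\ell\|g\|_{L^1(M)}+\Lambda_\ell\|g\|_{C^1}.$$

Take $\ell=\lfloor\sqrt n\rfloor$ and iterate $\ell$ times. Transfer operators do not increase the $L^1(M)$ norm, so by (22),
$$\|L_\omega^ng\|_{L^1(M)}\le\Big(\prod_{i<\ell}\vartheta_\ell\circ\sigma^{i\ell}+\sum_{i<\ell}(\Lambda_\ell\circ\sigma^{i\ell})\,G_{i\ell}\Big)\|g\|_{C^1}.$$
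The bracket is rapid, by Lemma 3 and (X).

Integrating over a ball around a maximum of $|u|$ shows that $\|u\|_\infty^{d+1}\le c\|u\|_{L^1(M)}\|u\|_{C^1}^d$. Together with (22), this gives a rapid $\Gamma_n$ such that
$$\sup_\varepsilon\|L^n_{\omega,\varepsilon}g\|_\infty\le\Gamma_n(\omega)\|g\|_{C^1}\qquad\text{whenever }\int g=0.\tag{23}$$

**Step 3: the densities.** Put $e_0=1$ and, for $n\ge1$,
$$e_n=L^{n-1}_{\sigma^{1-n}\omega}(L_{\sigma^{-n}\omega}1-1).$$
By (22) and (23), $\|e_n\|_\infty$ is rapid and $\|e_n\|_{C^r(J\times M)}$ is tame. The standard interpolation inequality
$$\|u\|_{C^t}\le c\|u\|_\infty^{1-t/r}\|u\|_{C^r}^{t/r}\tag{24}$$
shows that $\|e_n\|_{C^t}$ is rapid, with $K$ independent of $t<r$. Therefore
$$h_\omega=\sum_{n\ge0}e_n=\lim_{n\to\infty}L^n_{\sigma^{-n}\omega}1$$
converges almost surely in $C^t(J\times M)$, and its norm lies in $L^{\bar p/K}$. The limit formula shows that $h_\omega(\varepsilon,\cdot)$ is an equivariant probability density. The assertion about annealed means follows from Hölder's inequality, after enlarging $K$.

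**Step 4: the variance.** With all integrals taken over $M$, write
$$\bar f_\omega h_\omega=\sum_{i,j\ge0}g^{ij},\qquad g^{ij}=f_\omega e_i\int e_j-e_j\int f_\omega e_i.$$
Each $g^{ij}$ has integral $0$ for every $\varepsilon$. By (22), the family $\|L_\omega^ng^{ij}\|_{C^r(J\times M)}$ is tame in $(n,i,j)$. Moreover,
$$\|L^n_\omega g^{ij}\|_\infty\le\min\big\{\Gamma_n\|g^{ij}\|_{C^1},\ 2G_n\|f_\omega\|_\infty\|e_i\|_\infty\|e_j\|_\infty\big\}.$$
Use the first bound when $n\ge\max(i,j)$, and the second otherwise. This shows that $\|L^n_\omega g^{ij}\|_\infty$ is rapid in $(n,i,j)$. By (24), so is $\|L^n_\omega g^{ij}\|_{C^t}$. Hence, after a last enlargement of $K$, for $\bar p\ge K$ we have
$$\sum_{n,i,j\ge0}\mathbb E\,\Big\|\int f_{\sigma^n\omega}L_\omega^ng^{ij}\Big\|_{C^t(J)}<\infty.$$
Since $L_\omega^ng^{ij}$ has integral $0$, we may replace $f_{\sigma^n\omega}$ by $\bar f_{\sigma^n\omega}$. So the series defining $\Sigma^2$ converges in $C^t(J)$. ∎

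The regularity of the densities cannot be raised above $r$. Conjugating the doubling map by a $C^{r+1}$ circle diffeomorphism $\Psi$ gives the invariant density $|(\Psi^{-1})'|$, which need not lie in $C^t$ for any $t>r$. The endpoint $t=r$ is not settled here.
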